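\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\nfrak}{\mathfrak{n}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{$\blacksquare$\vspace{.4cm}}

\begin{document}
\title{On finite presentations of the Sylow pro-$p$ subgroups of Kac-Moody groups}
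\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Sylow pro-$p$ subgroup of a maximal Kac-Moody group over $\F_q$ is shown to be
finitely presented if $p>M$ and $q\ge (M+1)^2$, where $M$ bounds the absolute values of the
off-diagonal entries of the generalized Cartan matrix. The matrix is arbitrary. The group is
identified with the pro-$p$ amalgam of its subgroups of rank two, and the minimal number of
relations is determined. In the $2$-spherical case the unipotent subgroup of the minimal
Kac-Moody group has the pro-$p$ congruence subgroup property.
\end{abstract}

\section{Introduction}

The subject of this note is the pro-unipotent subgroup $N=N_A(\F_q)$ of the maximal Kac-Moody
group attached to a generalized Cartan matrix $A=(a_{ij})$ and a finite field $\F_q$ of
characteristic $p$. For $A$ of finite type this is a Sylow $p$-subgroup of a Chevalley
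group $G(\F_q)$, and for $A$ of untwisted affine type it is a Sylow pro-$p$ subgroup of
$G(\F_q[[t]])$. For indefinite $A$ no such model is available. Throughout we write
\begin{align*}
  M=\max\big(\{1\}\cup\{-a_{ij}\,|\,i\neq j\}\big).
\end{align*}

The maximal Kac-Moody groups were constructed by O.~Mathieu \cite{Mat88}, \cite{Mat89} and
G.~Rousseau \cite{Rou}. I.~Capdeboscq and B.~R\'emy proved that $N$ is topologically finitely
generated if $p>M$ \cite{CR}, which leaves the question whether $N$ is finitely presented as a
pro-$p$ group. For untwisted affine types finite presentations are given in \cite{CLR}. They rest
on presentations of discrete groups as in \cite{AM} and on the solution of the congruence
subgroup problem for $G(\F_q[t])$. In indefinite type the discrete unipotent groups and the
amalgams of their subgroups of rank two, known as Kac-Moody-Steinberg groups, provide
Golod-Shafarevich groups with property (T) \cite{Er08}, \cite{EJ}. Their pro-$p$ completions
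map onto $N$, and the congruence subgroup problem in this setting asks whether the map is
injective. To our knowledge neither question has been answered in indefinite type.

We answer both questions for $p>M$ and $q\ge (M+1)^2$. For every $A$, symmetrizable or not,
$N$ is finitely presented and we determine the minimal number of relations
(Theorem \ref{main}). Moreover, $N$ is the pro-$p$ amalgam of its subgroups of rank two
(Theorem \ref{amalgam}). If these are finite, then $N$ is the pro-$p$ completion of both the
Kac-Moody-Steinberg group and the discrete unipotent group (Corollary \ref{csp}). For simply
laced $A$ the hypothesis is $q\ge 4$. In general, among the fields with $p>M$ it excludes only
the prime fields with $p<(M+1)^2$. We do not decide finite presentability for these finitely
many fields, nor for $p\le M$.

One cannot simply lift a presentation of the graded Lie algebra of $N$, because this Lie
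algebra need not be finitely presented. Already in the affine case the cocycles
$(xt^a,yt^b)\mapsto a\,(x,y)\,\delta_{a+b,np}$ produce relations in infinitely many degrees.
To control such relations we use integrability, loosely as in the work of I.~Heckenberger and S.~Kolb \cite{HK}. They
establish exactness of the Bernstein-Gelfand-Gelfand complex by proving, for one simple root at
a time, that its homology is integrable, and then use what is known about integrable modules.
We prove that an algebra defined by a tentative set of relations is a quotient of an
integrable module of highest weight $(p-1)\rho$. Complete reducibility, which finishes the
argument in \cite{HK}, fails in characteristic $p$. Our argument rests on Mathieu's version of
the Demazure character formula. It follows that all relations of the restricted enveloping
algebra arise from finitely many by repeated commutation with the divided powers $F_i^{(p)}$.
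We then compare the group algebra of $N$ with the restricted enveloping algebra to first order.
The correction term is given by the same commutators, and this makes all but finitely many
relations redundant in the group. That infinitely many relations of a graded Lie algebra can
disappear in a pro-$p$ group is known from M.~Ershov's work on the Nottingham group \cite{Er05}.

\section{Preliminaries}
This section collects the results which we quote, and derives from them the estimate in
Lemma \ref{bound}. General references are \cite{Kum} and \cite{Mar}.

\subsection{Kac-Moody algebras and groups}\label{ss-km}

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix and let $\gfrak$ be the complex
Kac-Moody algebra defined by the Chevalley and Serre relations. We write $E_i,F_i$ for the
generators, $\alpha_i$ for the simple roots, $W$ for the Weyl group, and $\nfrak$ for the
subalgebra generated by the $F_i$. Let $P$ be the weight lattice of an integral realization and
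choose $\rho\in P$ with $\rho(\alpha_i^\vee)=1$ for all $i$. For dominant $\lambda\in P$ let
$V(\lambda)$ be the maximal integrable module of highest weight $\lambda$. Kumar and Mathieu proved the
Weyl-Kac character formula for $V(\lambda)$ and arbitrary $A$, see \cite[Chapter 8]{Kum},
\cite{Mat88}. Together with the denominator formula it gives
\begin{align}\label{steinberg}
  \ch V((p-1)\rho)=e^{(p-1)\rho}\chi,\qquad
  \chi:=\prod_{\alpha>0}\Big(\frac{1-e^{-p\alpha}}{1-e^{-\alpha}}\Big)^{\dim\gfrak_\alpha}.
\end{align}
Inequalities between characters are meant coefficientwise.

Let $\cU_\Z\subset U(\nfrak)$ be the ring generated by all $F_i^{(n)}=F_i^n/n!$ and let
$\nfrak_\Z=\nfrak\cap\cU_\Z$. For a field $k$ put $\cU_k=\cU_\Z\otimes k$ and
$\nfrak_k=\nfrak_\Z\otimes k$. The Hopf algebra $\cU_k$ is graded by weights and by the degree
for which $\deg F_i^{(n)}=n$. The group $N_A(k)$ consists of the group-like elements of the
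completion $\widehat{\cU}_k$. Up to the Chevalley involution it is the group
$\mathfrak{U}_A^{ma+}(k)$ of \cite{Rou}, \cite{Mar}. It contains the simple root elements
$x_i(a)=\sum_n a^nF_i^{(n)}$, $a\in k$.

We use the following facts from \cite[Sections 2, 3]{Rou}, see also \cite[Section 8.5]{Mar}.
Each element $x$ of a homogeneous basis of $\nfrak_\Z$ belongs to a sequence of divided powers
$x^{[n]}\in\cU_\Z$ with $x^{[1]}=x$. The ordered monomials in the $x^{[n]}$ form a basis of
$\cU_\Z$, and every element of $N_A(k)$ is uniquely an ordered product of factors
$\sum_n a_x^nx^{[n]}$ with $a_x\in k$. In particular $\nfrak_k$ is the space of primitive elements
of $\cU_k$. If $N_n$ denotes the subgroup of those $g\in N_A(k)$ for which $g-1$ has no terms of
degree $<n$, then taking leading terms gives an isomorphism
\begin{align}\label{grN}
  \bigoplus_{n\ge1}N_n/N_{n+1}\cong\nfrak_k .
\end{align}
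In characteristic $p$ this is an isomorphism of restricted Lie algebras over $\F_p$. The
restricted enveloping algebra $u(\nfrak_k)$, formed over $k$, has character $\chi$.

\subsection{Integrable modules in characteristic $p$}

Let $k$ be algebraically closed. By an \emph{integrable system} we mean a $P$-graded
$k$-vector space $Z$ with operators $e_i^{(n)},f_i^{(n)}$ of weights $n\alpha_i,-n\alpha_i$,
subject to the following conditions.
\begin{enumerate}
\item[(a)] For each $i$ the operators $e_i^{(n)},f_i^{(n)}$ satisfy the relations of Kostant's
  $\Z$-form of $U(\mathfrak{sl}_2)$, where the Cartan part acts through the grading.
\item[(b)] If $i\neq j$ then $e_i^{(m)}$ commutes with $f_j^{(n)}$.
\item[(c)] Each vector is annihilated by $e_i^{(n)}$ and $f_i^{(n)}$ for all large $n$.
\end{enumerate}
No Serre relations are required. Conditions (a) and (c) say that $Z$ is a rational module for
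each Levi subgroup $L_i$ of semisimple rank one \cite[II.1.20]{Jan}.

Recall Joseph's functors $\cJ_i$ \cite{Jos}. Let $B\subset P_i$ be the positive Borel subgroup
and the minimal parabolic subgroup over $k$, and let $X$ be a finite dimensional $B$-module. Then
$\cJ_iX$ is the dual of the space of sections of the bundle on $P_i/B\cong\mathbb{P}^1$ associated
with $X^*$. It is a finite dimensional $P_i$-module with a $B$-map $X\to\cJ_iX$, and it is spanned
by the vectors $F_i^{(n)}x$, $x\in X$. One has $\cJ_i\cJ_iX\cong\cJ_iX$. As $P_i/B$ is also the flag
variety of $L_i$, every weight preserving map from $X$ to a rational $L_i$-module which commutes
with all $E_i^{(n)}$ extends to an $L_i$-map on $\cJ_iX$.

\begin{theorem}\label{mathieu}{\upshape \cite{Mat88}, \cite{Mat89}}
Let $\lambda\in P$ be dominant and let $w=s_{i_1}\cdots s_{i_m}$ be a reduced decomposition.
In any characteristic the $B$-module $\cJ_{i_1}\cdots\cJ_{i_m}k_\lambda$ depends only on $w$ and
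$\lambda$. Its character is that of the Demazure submodule of the complex module $V(\lambda)$
generated by the extremal vector of weight $w\lambda$.
\end{theorem}

\begin{lemma}\label{bound}
Let $Z$ be an integrable system. Assume that $Z$ is generated under the operators $f_i^{(n)}$
by a vector $v$ of dominant weight $\lambda$, and that $e_i^{(n)}v=0$ for all $i$ and $n\ge1$.
Then $\ch Z\le\ch V(\lambda)$.
\end{lemma}

\pf Call a weight preserving map $\varphi$ from a $B$-module $X$ to $Z$ admissible if
$\varphi E_j^{(n)}=e_j^{(n)}\varphi$ for all $j,n$. Its extension $\varphi':\cJ_iX\to Z$ is again
admissible. For $j=i$ there is nothing to prove, and for $j\neq i$ condition (b) gives
\begin{align*}
 \varphi'(E_j^{(m)}F_i^{(n)}x)=f_i^{(n)}e_j^{(m)}\varphi(x)=e_j^{(m)}\varphi'(F_i^{(n)}x).
\end{align*}
Starting from $k_\lambda\to kv$ one obtains for each word $(i_1,\dots,i_m)$ a map from
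$\cJ_{i_1}\cdots\cJ_{i_m}k_\lambda$ onto the span of the vectors
$f_{i_1}^{(n_1)}\cdots f_{i_m}^{(n_m)}v$. Any given weight space of $Z$ lies in this span for a
suitable word. If $l(s_iw)<l(w)$ then $w$ has a reduced decomposition starting with $s_i$. Hence
$\cJ_i\cJ_i\cong\cJ_i$ and the first part of Theorem \ref{mathieu} allow us to replace the word
by a reduced one. The second part gives the estimate. \epf

\subsection{Pro-$p$ groups}\label{ss-prop}

Let $G$ be a finitely generated pro-$p$ group and $k$ a finite field of characteristic $p$.
Filter the completed group algebra $k[[G]]$ by the powers of its augmentation ideal. Then
$\gr k[[G]]$ is the restricted enveloping algebra of $L\otimes_{\F_p}k$, where $L$ is the restricted
Lie algebra of the Zassenhaus filtration of $G$ \cite{Qui}, \cite[Chapter 12]{DDMS}.

Let $d(G)$ and $r(G)$ be the minimal numbers of generators and relations of $G$. They are the
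dimensions of $H^1(G,k)$ and $H^2(G,k)$ \cite{Koch}, and hence can be read off from $k[[G]]$.
Explicitly, let $\mfrak$ be the maximal ideal of the algebra
$k\langle\!\langle f_1,\dots,f_d\rangle\!\rangle$ of noncommutative power series, and assume that
$k[[G]]$ is the quotient by a closed ideal $\hR\subset\mfrak^2$. Then
\begin{align}\label{dr}
  d(G)=d,\qquad r(G)=\dim\hR/(\mfrak\hR+\hR\mfrak).
\end{align}

\section{The group algebra as a deformation of the restricted enveloping algebra}

From now on $k$ is a field of characteristic $p>M$.

\subsection{The restricted enveloping algebra}

Let $u\subset\cU_k$ be the subalgebra generated by the $F_i$. Let $\cF$ be the free $k$-algebra
on symbols $f_i$, $i\in I$, let $\mfrak$ be its augmentation ideal, and let $R\subset\mfrak^2$ be the
kernel of the surjection $\cF\to u$, $f_i\mapsto F_i$. The ideal $R$ contains the powers $f_i^p$
and the \emph{Serre elements}
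\begin{align*}
  \sigma_{ij}=(\ad f_i)^{1-a_{ij}}f_j,\qquad i\neq j.
\end{align*}
Let $S\subset R$ denote the ideal generated by the Serre elements.

Define algebra homomorphisms $y_i(t),y_i^\flat(t):\cF\to\cF[t]$ which fix $f_i$ and satisfy
\begin{align*}
  y_i(t)f_j=\sum_{n=0}^{p-1}\frac{t^n}{n!}(\ad f_i)^nf_j,\qquad
  y_i^\flat(t)f_j=\sum_{n=0}^{-a_{ij}}\frac{t^n}{n!}(\ad f_i)^nf_j
\end{align*}
for $j\neq i$. They agree modulo $S$. Both lift conjugation by $x_i(t)$, which therefore maps
$u$ to $u[t]$, and both map $R$ to $R[t]$. Write $y_i(t)=\sum_nt^nY_i^{(n)}$. By the Leibniz rule
$Y_i^{(n)}=(\ad f_i)^n/n!$ holds on $\cF$ for $n<p$. Finally put
$\varepsilon_i(t)=\sum_{n<p}t^nf_i^n/n!$.

\begin{proposition}\label{stable}
(i) The canonical map $u(\nfrak_k)\to\cU_k$ is an isomorphism onto $u$.\\
(ii) Let $J\subset R$ be an ideal of $\cF$ which is graded by weights, contains all $\sigma_{ij}$
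and $f_i^p$, and is stable under all $Y_i^{(n)}$. Then $J=R$.
\end{proposition}

\pf We may assume that $k$ is algebraically closed. Put $\lambda=(p-1)\rho$. Consider the Lie
algebra over $\Q$ defined by the Chevalley relations alone, with generators $e_i,f_i$. Its Verma
module of highest weight $\lambda$ is free of rank one over the free algebra on the $f_i$,
with generator $v$. Let $\mathbf{F}$ be the subring generated by all $f_i^{(n)}$. It is the free product
of the divided power rings in the $f_i$. By Kostant's formula
\begin{align}\label{kostant}
 e_i^{(a)}f_i^{(b)}=\sum_c f_i^{(b-c)}\binom{\alpha_i^\vee-a-b+2c}{c}e_i^{(a-c)}
\end{align}
the lattice $\mathbf{F}v$ is stable under all $e_i^{(n)}$. For $i\neq j$ put
\begin{align*}
  \tau_{ij}^m=(\ad f_i)^mf_j/m!=\sum_b(-1)^bf_i^{(m-b)}f_jf_i^{(b)}\in\mathbf{F}.
\end{align*}
Let $K\subset\mathbf{F}v$ be the sum of the subgroups $\mathbf{F}\tau_{ij}^m\mathbf{F}v$ for
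$m>-a_{ij}$ and $\mathbf{F}f_i^{(n)}v$ for $n\ge p$. We claim that
$Z=(\mathbf{F}v/K)\otimes k$ is an integrable system.

Let $m>-a_{ij}$ and $n\ge p$. For $l\neq i$ the element $e_l$ commutes with $\tau_{ij}^m$ and
annihilates $f_i^{(n)}v$. Moreover,
\begin{align*}
 \frac{(\ad e_i)^c}{c!}\tau_{ij}^m=\binom{-a_{ij}-m+c}{c}\tau_{ij}^{m-c},\qquad
 e_i^{(c)}f_i^{(n)}v=\binom{p-1-n+c}{c}f_i^{(n-c)}v,
\end{align*}
where terms with a negative exponent are zero. The first coefficient vanishes if $m-c\le -a_{ij}$
and the second vanishes if $n-c<p$. In view of (\ref{kostant}), $K$ is stable under all
$e_l^{(c)}$. Thus (a) and (b) hold for $Z$. On $Z$ one has
\begin{align*}
  f_i^{(n)}f_j=\sum_{m=0}^{-a_{ij}}\tau_{ij}^mf_i^{(n-m)},\qquad i\neq j.
\end{align*}
As $p>M$, the $\tau_{ij}^m$ occurring here are polynomials in $f_i$ and $f_j$ over $k$. Induction
on the length of a monomial $a\in\cF$ now shows that $f_i^{(n)}av$ lies in $\cF v$, and that it
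vanishes for large $n$. Hence $Z=\cF v$, and (c) holds, the condition on $e_i^{(n)}$ being
clear from the weights. Lemma \ref{bound} and (\ref{steinberg}) give $\ch Z\le e^\lambda\chi$.

Let $J$ be as in (ii) and put $Q=\cF/J$. Define operators $f_i^{(n)}$ on $Q$ as the coefficients of
\begin{align*}
  \mathbf{y}_i(t):\ a\longmapsto (y_i(t)a)\,\varepsilon_i(t).
\end{align*}
As $f_i^p=0$ in $Q$, one has $y_i(s)y_i(t)=y_i(s+t)$ on the generators of $Q$, and
$\varepsilon_i(s)\varepsilon_i(t)=\varepsilon_i(s+t)$. Hence
$\mathbf{y}_i(s)\mathbf{y}_i(t)=\mathbf{y}_i(s+t)$, and $Q$ becomes an $\mathbf{F}$-module. The element
$f_i^{(1)}$ acts by $a\mapsto[f_i,a]+af_i=f_ia$. The operator
$\mathbf{y}_i(t)f_j\mathbf{y}_i(-t)=\sum_mt^m\tau_{ij}^m$ is left multiplication by $y_i(t)f_j$, so
$\tau_{ij}^m$ acts as zero for $m>-a_{ij}$. Also $f_i^{(n)}1=0$ for $n\ge p$. Thus $v\mapsto1$
defines a surjection $Z\to Q$.

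The module $(\cU_\Z v_\lambda)\otimes k$, where $v_\lambda\in V(\lambda)$ is a highest weight vector,
is a quotient of $Z=\cF v$ as well. It is therefore equal to $uv_\lambda$. Altogether
\begin{align*}
  \chi\le\ch u\le\ch Q\le e^{-\lambda}\ch Z\le\chi .
\end{align*}
This proves (ii), and the choice $J=R$ shows that $\ch u=\chi$. The image of $u(\nfrak_k)$ in
$\cU_k$ contains $u$, and $\ch u(\nfrak_k)=\chi$. This proves (i). \epf

\subsection{The space of relations}

Define a linear operator $D_i$ on $\cF$ by
\begin{align}\label{defD}
  D_i(a)=\sum_{n=1}^pY_i^{(n)}(a)\,\frac{f_i^{p-n}}{(p-n)!}.
\end{align}
It raises the degree by $p$. The polynomial
$\theta(a)=(y_i(t)a)\varepsilon_i(t)-\varepsilon_i(t)a$ is divisible by $t^p$, and $D_i(a)$ is its
coefficient of $t^p$. From $\theta(ab)=(y_i(t)a)\theta(b)+\theta(a)b$ one sees that $D_i$ is a
derivation. Comparing coefficients of $t^p$ in $x_i(t)a=(x_i(t)ax_i(-t))x_i(t)$ shows that $D_i$
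lifts the derivation $[F_i^{(p)},\,\cdot\,]$ of $u$. In particular $D_i(R)\subset R$.

\begin{proposition}\label{generators}
The ideal $R$ is generated by the elements
\begin{align*}
  D_{l_1}\cdots D_{l_m}(\sigma_{ij}),\qquad D_{l_1}\cdots D_{l_m}(f_i^p),\qquad m\ge0.
\end{align*}
\end{proposition}

\pf Put $H=R/(\mfrak R+R\mfrak)$. As $R\subset\mfrak^2$, two lifts to $\cF$ of the same augmented
automorphism of $u$ induce the same map on $H$. The same is true for automorphisms which depend
polynomially on parameters. Hence on $H$ one has $y_i(t)=y_i^\flat(t)$ and
$y_i(s)y_i(t)=y_i(s+t)$. Moreover, $Y_i^{(1)}=\ad f_i$ vanishes on $H$, and $Y_i^{(p)}=D_i$ by
(\ref{defD}). It follows that on $H$ one has $Y_i^{(n)}=0$ unless $p$ divides $n$, and
$Y_i^{(np)}=D_i^n/n!$ for $n<p$. If $\cA$ denotes the unital algebra of endomorphisms of $H$
generated by all $D_i$, then
\begin{align}\label{inA}
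  Y_i^{(n)}\in\cA\qquad\mbox{for } n<p^2.
\end{align}

Let $H'\subset H$ be the $\cA$-submodule generated by the $\sigma_{jl}$ and $f_j^p$. We show that
$y_i(t)H'\subset H'[t]$. The polynomials $y_i^\flat(t)\sigma_{jl}$ and $y_i^\flat(t)f_j^p$ have
degree at most $M(M+2)$ and $pM$, respectively. Both numbers are less than $p^2$, so by
(\ref{inA}) these polynomials lie in $H'[t]$. It remains to see that
$y_i(t)D_jy_i(-t)\in\cA[t]$.

Call a series in $s,t$ moderate if the coefficient of each $s^n$ has degree at most $nM$ in $t$.
Products of moderate series are moderate. The element $x_i(t)x_j(s)x_i(-t)$ and its inverse are
moderate, since over $\Q$ the coefficient of $s^n$ is $\pm(x_i(t)F_jx_i(-t))^n/n!$. Hence conjugation
by this element has a lift which maps the generators of $\cF$, and thus all of $\cF$, to moderate
polynomials. Therefore $y_i(t)y_j(s)y_i(-t)$ is moderate on $H$. Its coefficient of $s^p$ is
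$y_i(t)D_jy_i(-t)$. This polynomial thus has degree at most $pM<p^2$, and it lies in $\cA[t]$ by
(\ref{inA}).

The preimage of $H'$ in $R$ now satisfies the assumptions of Proposition \ref{stable}(ii). Hence
$H'=H$, and the claim follows by induction on the degree. \epf

We call a Serre element $\sigma$ \emph{small} if $y_i^\flat(t)\sigma$ has degree less than $p$ in $t$
for all $i$. In this case $Y_i^{(p)}\sigma\in S$, and (\ref{defD}) gives
\begin{align}\label{small}
  D_i(\sigma)\in S\qquad\mbox{for all $i$ and all small $\sigma$.}
\end{align}
If $p>M(M+2)$ then every Serre element is small. If $j$ and $l$ belong to different components of
the Dynkin diagram, then $\sigma_{jl}=[f_j,f_l]$ is small for every $p>M$.

\subsection{The group algebra}

Let $q=p^e$, $k=\F_q$, and $N=N_A(\F_q)$. As in \cite{Fri} we use Weil restriction, which amounts to
passing to $e$ copies of $A$. Let $A'$ be the direct sum of these copies, with index set
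$I'=I\times\Z/e\Z$. For $s=(i,m)\in I'$ put $s'=(i,m-1)$. From here on the symbols $\cF$, $R$, $S$, $u$,
and $D_s$ refer to $A'$. We write $\cU'=\cU_k^{\otimes e}$ and $\nfrak'=\nfrak_k^{\oplus e}$ for the
algebras attached to $A'$.

Let $\mathrm{Fr}$ act on $\widehat{\cU}_k$ by raising the scalars in $k$ to the $p$-th power. The map
$g\mapsto g\otimes\mathrm{Fr}(g)\otimes\dots\otimes\mathrm{Fr}^{e-1}(g)$ extends to a continuous
algebra homomorphism $\iota:k[[N]]\to\widehat{\cU}{}'$.

\begin{lemma}\label{gr}
The group $N$ is topologically generated by the subgroups $x_i(\F_q)$, and $\iota$ induces an
isomorphism $\gr k[[N]]\to u$.
\end{lemma}

\pf By (\ref{grN}) the map $\iota$ identifies $(\bigoplus N_n/N_{n+1})\otimes_{\F_p}k$ with
$\nfrak'$. Proposition \ref{stable}(i) and the restricted Poincar\'e-Birkhoff-Witt theorem show that
the restricted Lie algebra $\nfrak'$ is generated in degree one. Hence so is
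$\bigoplus N_n/N_{n+1}$. This gives the first claim, cp.\ \cite{CR}. The $n$-th Zassenhaus subgroup
of $N$ is contained in $N_n$, and by generation in degree one it is dense in $N_n$. The two
filtrations therefore coincide. Now apply Section \ref{ss-prop} and Proposition \ref{stable}(i). \epf

We write $O(n)$ for terms of degree at least $n$. For $s=(i,m)$ define
\begin{align*}
  X_s=-\sum_{a\in\F_q^\times}a^{-p^m}(x_i(a)-1)\in k[N].
\end{align*}
Then $\iota(X_s)$ is the sum of the products $\prod_{l=0}^{e-1}F_{(i,l)}^{(n_l)}$ over all nonzero tuples
$(n_l)$ with $\sum_ln_lp^l\equiv p^m$ modulo $q-1$. The degree $\sum_l n_l$ of such a product is
congruent to $1$ modulo $p-1$. If all $n_l$ are less than $p$, then uniqueness of the $p$-adic
expansion shows that the product is $F_s$. The only term of degree $p$ is therefore
$F_{s'}^{(p)}$, and
\begin{align}\label{expansion}
  \iota(X_s)=F_s+F_{s'}^{(p)}+O(2p-1).
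\end{align}

Let $\widehat{\cF}$ be the completion of $\cF$, and denote its maximal ideal again by $\mfrak$. Let
$\psi:\widehat{\cF}\to k[[N]]$ be the homomorphism with $\psi(f_s)=X_s$, and let $\hR$ be its
kernel. For an ideal $\hJ\subset\widehat{\cF}$ let $\gr\hJ\subset\cF$ be the ideal spanned by the
lowest terms of its elements. By Lemma \ref{gr} and (\ref{expansion}) the map $\psi$ is surjective
and $\gr\hR=R$. The ideal
\begin{align*}
  R_0=\gr(\mfrak\hR+\hR\mfrak)
\end{align*}
contains $\mfrak R+R\mfrak$. The following lemma produces further elements of $S+R_0$.

\begin{lemma}\label{kill}
Let $z\in R$ be homogeneous of degree $n$ and let $s\in I'$. Assume that $[f_s,z]$ lies in the
ideal generated by the small Serre elements of degree at most $n$. Then $D_{s'}(z)\in S+R_0$.
\end{lemma}

\pf For $l\in I'$ let $\partial_l$ be the derivation of $\cF$ with $\partial_l(f_j)=\delta_{lj}$.
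It annihilates the Serre elements, as they are Lie elements of degree at least two. It also
preserves $R$, because it lifts the operator on $u$ obtained by applying the coproduct and taking
the coefficient of $F_l$ in the first factor. Define a linear map $\Phi:\cF\to\cF$ of degree $p-1$ by
\begin{align*}
 \Phi(f_{s_1}\cdots f_{s_m})=\sum_{c=1}^m f_{s_1}\cdots f_{s_{c-1}}\,
 D_{s_c'}(f_{s_{c+1}}\cdots f_{s_m}).
\end{align*}
It satisfies $\Phi(f_l)=0$ and
\begin{align}\label{product}
  \Phi(ab)=\Phi(a)b+a\Phi(b)+\sum_{l\in I'}\partial_l(a)D_{l'}(b).
\end{align}

Let $a\in\cF$ be homogeneous of degree $m$, and write $\bar a$ for its image in $u$. Insert
(\ref{expansion}) into $a$ and move the factors $F_{l'}^{(p)}$ to the right. This gives
\begin{align*}
 \iota\psi(a)=\bar a+\overline{\Phi(a)}+\sum_l\overline{\partial_l(a)}\,F_{l'}^{(p)}+O(m+2p-2).
\end{align*}
For $a\in R$ the first term and the sum vanish, so $\iota\psi(a-\Phi(a))=O(m+2p-2)$. By
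Lemma \ref{gr} there is then an element $\hat a\in\hR$ such that
\begin{align}\label{lift}
  \hat a=a-\Phi(a)+O(m+2p-2).
\end{align}

By assumption $[f_s,z]=\sum_\nu a_\nu\sigma_\nu b_\nu$, where the $\sigma_\nu$ are small Serre
elements of degree at most $n$, the $a_\nu,b_\nu$ are homogeneous, and each summand has degree $n+1$.
For each $\nu$ one of $a_\nu,b_\nu$ lies in $\mfrak$. Hence
\begin{align*}
  w=[f_s,\hat z]-\sum_\nu a_\nu\hat\sigma_\nu b_\nu\ \in\ \mfrak\hR+\hR\mfrak .
\end{align*}
By (\ref{lift}) one has $w=O(n+p)$, and the component of $w$ of degree $n+p$ is
\begin{align*}
  w_0=-[f_s,\Phi(z)]+\sum_\nu a_\nu\Phi(\sigma_\nu)b_\nu .
\end{align*}
Thus $w_0\in R_0$. Equations (\ref{product}) and (\ref{small}) and the relation
$\partial_l(\sigma_\nu)=0$ imply that $\Phi(a_\nu\sigma_\nu b_\nu)\equiv a_\nu\Phi(\sigma_\nu)b_\nu$
modulo $S$. Using (\ref{product}) once more one obtains
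\begin{align*}
 w_0\equiv\Phi([f_s,z])-[f_s,\Phi(z)]=D_{s'}(z)-\sum_l\partial_l(z)D_{l'}(f_s)\pmod S .
\end{align*}
The last sum lies in $R\mfrak\subset R_0$. \epf

\begin{proposition}\label{criterion}
Assume that $p>M$ and $q\ge(M+1)^2$. Let $\hJ\subset\hR$ be a closed ideal of $\widehat{\cF}$ such that
$\gr\hJ$ contains all Serre elements and all $f_s^p$. Then $\hJ=\hR$.
\end{proposition}

\pf We first show that the generators in Proposition \ref{generators} with $m\ge1$ are not needed
modulo $S+R_0$.

Suppose that $e=1$. Then $s'=s$ and $p>M(M+2)$. All Serre elements are small and have degree less than
$p$. By (\ref{small}) the derivations $D_l$ preserve $S$, so the generators of the first kind lie
in $S$. Moreover, $[f_i^p,f_j]=(\ad f_i)^pf_j\in S$, so $f_i^p$ is central in $\cF/S$. Derivations
preserve the center. Hence every $z=D_{l_1}\cdots D_{l_m}(f_i^p)$ is central in $\cF/S$, and
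Lemma \ref{kill} gives $D_s(z)\in S+R_0$ for all $s$.

Suppose that $e\ge2$. For $c\in\Z/e\Z$ let $\cF^c$ be the subalgebra generated by the $f_{(i,c)}$,
$i\in I$. The algebra $u$ is the tensor product of the images of the $\cF^c$. Hence $R$ is generated by the
subspaces $R\cap\cF^c$ and by the commutators $[f_s,f_l]$, where $s,l$ belong to different copies
of $I$. These commutators are small Serre elements. Let $z\in R\cap\cF^c$ be homogeneous and put
$s=(i,c+1)$. Then $[f_s,z]$ lies in the ideal generated by these commutators, and
Lemma \ref{kill} gives $D_{(i,c)}(z)\in S+R_0$. Now apply Proposition \ref{generators} to each copy.

In both cases $R$ is generated by $S$, $R_0$, and the $f_s^p$. The closed ideal
$\hJ+\mfrak\hR+\hR\mfrak$ therefore has the same lowest terms as $\hR$, and so it equals $\hR$.
Iteration gives $\hR\subset\hJ+\mfrak^n$ for all $n$. As $\hJ$ is closed, $\hJ=\hR$. \epf

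\subsection{Finite presentation}

Let $c(A)$ be the number of subsets $\{i,j\}\subset I$ with $a_{ij}<0$, and let $b(A,p)$ be the number
of ordered pairs $(i,j)$ with $0<-a_{ij}<p-1$. For $p>M+1$ one has $b(A,p)=2c(A)$.

\begin{theorem}\label{main}
Let $A$ be an arbitrary generalized Cartan matrix and let $q=p^e$, where $p>M$ and $q\ge(M+1)^2$.
Then $N=N_A(\F_q)$ is a finitely presented pro-$p$ group, and
\begin{align*}
  d(N)=e|I|,\qquad r(N)=\binom{e|I|+1}{2}+e\big(b(A,p)-c(A)\big).
\end{align*}
\end{theorem}

\pf The value of $d(N)$ follows from (\ref{dr}). Let $\Sigma\subset R$ consist of the powers $f_s^p$,
one commutator $[f_s,f_l]$ for each subset $\{s,l\}\subset I'$ with $a'_{sl}=0$, and the elements
$\sigma_{sl}$ with $0<-a'_{sl}<p-1$. The cardinality of $\Sigma$ is the asserted value of $r(N)$.
If $-a'_{sl}=p-1$ then $\sigma_{sl}=[f_s^p,f_l]$. Hence the ideal generated by $\Sigma$ contains all
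Serre elements. For each element of $\Sigma$ choose an element of $\hR$ with this lowest term. By
Proposition \ref{criterion} the chosen elements generate $\hR$ as a closed ideal. Thus (\ref{dr})
gives $r(N)\le|\Sigma|$.

For the opposite inequality recall that all terms of $\iota(X_s)$ have degree congruent to $1$
modulo $p-1$. As $\iota$ is injective by Lemma \ref{gr}, the ideal $\hR$ is graded by the degree modulo
$p-1$. Since $\hR\subset\mfrak^2$, the components of degree $2,\dots,p$ of any element of $\hR$ lie
in $R$. Truncation above degree $p$ therefore induces a surjection
\begin{align*}
  \hR/(\mfrak\hR+\hR\mfrak)\longrightarrow\big(R/(\mfrak R+R\mfrak)\big)_{\le p}.
\end{align*}
The elements of $\Sigma$ have degree at most $p$, and by Proposition \ref{generators} they generate $R$
in these degrees. Their multidegrees are pairwise incomparable. Hence they form a basis of the right
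hand side, and $r(N)\ge|\Sigma|$. \epf

\subsection{Amalgams and the congruence subgroup property}

For $J\subset I$ let $N_J=N_{A_J}(\F_q)$ be the group of the principal submatrix $A_J$. Let
$\Gamma$ be the colimit, in the category of pro-$p$ groups, of the groups $N_J$ with $|J|\le2$ and the
canonical maps $N_{\{i\}}\to N_{\{i,j\}}$.

\begin{theorem}\label{amalgam}
If $p>M$ and $q\ge(M+1)^2$, then the canonical map $\Gamma\to N$ is an isomorphism.
\end{theorem}

\pf By Lemma \ref{gr}, applied to the matrices $A_J$, the group $\Gamma$ is topologically generated
by the subgroups $x_i(\F_q)$. The formula for $X_s$ makes sense in $k[\Gamma]$, and for fixed $i$ the
elements $X_{(i,m)}$ generate the group algebra of $x_i(\F_q)$. Hence $\psi$ factors through a surjection
$\widehat{\cF}\to k[[\Gamma]]$. Its kernel $\hJ\subset\hR$ contains the analog of $\hR$ for each
$A_J$ with $|J|\le2$. Every Serre element and every $f_s^p$ is the lowest term of an element of one
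of these ideals. Proposition \ref{criterion} gives $\hJ=\hR$. Thus $k[[\Gamma]]\to k[[N]]$ is an
isomorphism, and so is $\Gamma\to N$. \epf

Assume now that $A$ is $2$-spherical, that is $a_{ij}a_{ji}\le3$ for $i\neq j$. Then each $N_J$ with
$|J|\le2$ is a maximal unipotent subgroup of a finite Chevalley group. The colimit of these finite
groups in the category of all groups is the Kac-Moody-Steinberg group of $A$ over $\F_q$. Let
$N^{\min}\subset N$ be the abstract subgroup generated by the $x_i(\F_q)$. For $q\ge4$ it contains
all real root groups of $N$, so it is the unipotent subgroup of the minimal Kac-Moody group \cite{AM}.

\begin{corollary}\label{csp}
Let $A$ be $2$-spherical, $p>M$, and $q\ge(M+1)^2$. Then $N$ is the pro-$p$ completion of the
Kac-Moody-Steinberg group and of $N^{\min}$. In particular, every normal subgroup of $N^{\min}$ of
$p$-power index contains a congruence subgroup $N^{\min}\cap N_n$.
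\end{corollary}

\pf The pro-$p$ completion of the Kac-Moody-Steinberg group is $\Gamma$. It maps onto the pro-$p$
completion of $N^{\min}$, which in turn maps onto $N$. By Theorem \ref{amalgam} the composite is
bijective. Hence so are both maps. \epf

For example, if $A$ is simply laced and $p\ge5$, then $N_A(\F_p)$ is the pro-$p$ group with generators
$x_i$, $i\in I$, and relations
\begin{align*}
  x_i^p=1,\qquad [x_i,x_j]=1\ \mbox{ if } a_{ij}=0,\qquad
  [x_i,[x_i,x_j]]=1\ \mbox{ if } a_{ij}=-1 .
\end{align*}
If the Dynkin diagram is the complete graph on $r\ge6$ vertices, then $1-rt+r(r-1)t^3+rt^p$ is
negative at $t=3/(2r)$. Thus the Golod-Shafarevich property, found in \cite{Er08} for discrete
unipotent groups, holds for the Sylow pro-$p$ subgroup of the maximal Kac-Moody group itself.

\end{document}
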